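\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Exact Borel Resummation in ABJM Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatsuda and Okuyama observed that the Borel sum of the genus expansion is non-perturbatively exact in pure Chern-Simons theory and on the resolved conifold. In ABJM theory the Borel sum has been regarded as incomplete. We prove that, for every 't Hooft coupling $0<\la<1/4$, the genus expansion of the ABJM free energy is Borel summable, and that its Borel sum \emph{equals} the exact free energy for all sufficiently large integers $N$. The Bernoulli moment method gives the same answer. Analytic continuation of the resummed function in the level then yields the exact free energy at every $k>0$. The proof rests on a Riemann-Hilbert problem that extends the ABJM Fermi gas to complex $N$.
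\end{abstract}

\section{Introduction and summary}

A divergent series raises two separate questions: whether its Borel sum exists, and whether that sum equals the quantity which was expanded. For the genus expansion of a string theory, both can be posed precisely when a large $N$ dual supplies the exact answer.

Hatsuda and Okuyama \cite{HO} studied these questions for pure Chern-Simons theory on $S^3$ and its dual, the topological string on the resolved conifold. They found numerically that the Borel sum reproduces the finite $N$ free energy, and that it contains the membrane instantons proposed in \cite{HMMO}. Their conifold formula has since been derived analytically \cite{ASTT} (see also \cite{KM}), and applied term by term to the Gopakumar-Vafa expansion of other threefolds \cite{Alim}. These derivations use a closed formula for the coefficients at all genera.

The next example is ABJM theory \cite{ABJM}, which is related to local $\mathbb{P}^1\times\mathbb{P}^1$ and has no known formula of this kind. Its partition function on $S^3$ is \cite{KWY,MP}
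\be
Z(N,k)=\frac{1}{N!}\int_{\R^N}\prod_{i=1}^N\frac{\rd u_i}{4\pi}V(u_i)\prod_{i<j}\tanh^2\frac{u_i-u_j}{2},
\qquad V(u)=\frac{1}{2\cosh\frac{ku}{2}}.
\label{eq:Z}
\ee
This integral defines $Z$ for all real $k>0$. The genus expansion is the expansion of $F=\log Z$ in $g_s=2\pi\ri/k$ at fixed $\la=N/k$.

Drukker, Mari\~no and Putrov computed this expansion recursively. From its large order behavior they argued that it is Borel summable, and suggested that the Borel sum retrieves the partition function \cite{DMP1,DMP2}. Grassi, Mari\~no and Zakany then found a numerical mismatch with the exact answer, and attributed it to complex instantons \cite{GMZ}. The mismatch was confirmed in \cite{HO}, where finding a resummation that gives the full ABJM free energy was left as an open problem. Much has since been learned about the Borel singularities of topological strings, largely through formal trans-series and numerics \cite{MS,DK,Gu}. To our knowledge, however, the ABJM genus expansion has not been proved Borel summable, or its Borel sum proved exact, at any value of $\la$. The results of \cite{Russo,Honda} concern a different series, the $1/k$ expansion at fixed $N$.

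We show that the exactness found in \cite{HO} for pure Chern-Simons theory does extend to ABJM theory, in an explicit range of the coupling.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $0<\la<1/4$ and put $k=N/\la$, $g_s=2\pi\ri/k$. As $N\to\infty$, the free energy has an asymptotic expansion $\sum_{g\ge0}g_s^{2g-2}F_g(\la)$, where $F_1$ includes a multiple of $\log k$. The Borel transform
\be
\widehat F(\zeta)=\sum_{g=2}^\infty\frac{(2\pi\ri)^{2g-2}F_g(\la)}{(2g-3)!}\,\zeta^{2g-3}
\ee
converges near $\zeta=0$. It continues holomorphically, with at most exponential growth, to a neighborhood of fixed width of the positive real axis. There is an $N_0$ such that
\be
\log Z(N,k)=\frac{F_0}{g_s^2}+F_1+\int_0^\infty\rd\zeta\,\re^{-k\zeta}\widehat F(\zeta)
\qquad\text{for all integers }N\ge N_0 .
\label{eq:main}
\ee
One $N_0$ serves for all $\la$ in a compact subinterval of $(0,1/4)$.}
\medskip

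Equation \eqref{eq:main} has no exponentially small remainder. The complex instantons of \cite{DMP2}, although their actions have positive real part, add nothing to the Borel sum in this range. The theorem has two further consequences.

First, the Laplace integral in \eqref{eq:main} can be replaced by the Bernoulli moment sum of \cite{HO}. We show in section~\ref{sec:moment} that this replacement is valid for any series with such a Borel transform.

Second, we obtain a resummation of the kind asked for in \cite{HO}, at every sufficiently large rank. Fix $N\ge N_0$, with $N_0$ chosen for $\la\in[\frac16,\frac15]$. Then \eqref{eq:main} gives $Z(N,k)$ for $5N\le k\le 6N$. The integral \eqref{eq:Z} is holomorphic in $\Re k>0$, so the continuation of the resummed function is the exact partition function at \emph{every} level, including $k=1,2$. The order of the operations matters: one resums at weak coupling and continues afterwards.

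To prove the theorem we need an interpolation of $F$ to complex $k$ at fixed $\la$, hence to complex $N$, with uniform estimates in a whole half-plane. The integral \eqref{eq:Z} does not provide one. The main new ingredient is the jump matrix \eqref{eq:J}, which depends on $\re^{2\pi\ri N}$ and reduces to that of the Fermi gas at integer $N$. We analyze it by the Deift-Zhou steepest descent method \cite{DZ,DKMVZ}. The condition $\la<1/4$ guarantees that one set of contours works for all $0\le\arg k<\pi/2$. At $\la=1/4$ an instanton action is known to become real \cite{DMP2}. We expect that the range cannot be enlarged, but we do not prove this.

The paper is organized as follows. Section~\ref{sec:Borel} collects what we need about Borel sums. Section~\ref{sec:Fermi} extends the Fermi gas to complex $N$, and section~\ref{sec:large} solves the extended problem at large complex $k$. In section~\ref{sec:resum} we return to the free energy and complete the proof. Section~\ref{sec:concl} contains our conclusions.

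\section{Borel sums and Bernoulli moments}\label{sec:Borel}

\subsection{A criterion for exactness}\label{sec:NS}

Let $H=\{\Re k>k_0\}$ and $H_+=H\cap\{\Im k\ge0\}$. We will increase $k_0$ finitely many times without comment. A function $f$ on $H$ or $H_+$, with values in a Banach space, is called \emph{Gevrey} if there are coefficients $f_n$ and a constant $\Lambda$ such that
\be
\|f\|_\Lambda:=\sup_{m\ge0}\,\sup_k\frac{|k|^m\,\|\rho_mf(k)\|}{\Lambda^m\,m!}<\infty,
\qquad \rho_mf=f-\sum_{n<m}f_nk^{-n}.
\ee
A function of size $O(\re^{-c|k|})$ is Gevrey with vanishing series.

The identity $\rho_m(fh)=(\rho_mf)h+\sum_{j<m}f_jk^{-j}\rho_{m-j}h$ and the bound $\sum_j\binom mj^{-1}\le3$ give $\|fh\|_\Lambda\le3\|f\|_\Lambda\|h\|_\Lambda$. Moreover $\|f-f_0\|_\Lambda$ becomes arbitrarily small when $\Lambda$ and $k_0$ are increased. Hence products of Gevrey functions, and convergent power series in $f-f_0$, are Gevrey. This covers Neumann series, exponentials, and also logarithms and square roots when $f_0\neq0$.

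We use the Nevanlinna-Sokal theorem \cite{Sokal}. It states that a holomorphic function on $H$ is Gevrey if and only if the following holds, after increasing $k_0$. The series $\hat f(\zeta)=\sum_{n\ge1}f_n\zeta^{n-1}/(n-1)!$ continues holomorphically, with at most exponential growth, to $\{{\rm dist}(\zeta,\R_{\ge0})<\delta\}$ for some $\delta>0$, and
\be
f(k)=f_0+\int_0^\infty\rd\zeta\,\re^{-k\zeta}\hat f(\zeta).
\label{eq:NS}
\ee
In particular, bounded real shifts of $k$ preserve this class of functions.

\subsection{The Bernoulli moment method}\label{sec:moment}

The method of \cite{HO} replaces factorials by the moments
\be
m_n=\int_0^\infty\frac{x^{n+1}\rd x}{\re^{2\pi x}-1}=\frac{(n+1)!}{(2\pi)^{n+2}}\sum_{j\ge1}j^{-n-2}.
\ee
Let $f$ be as in \eqref{eq:NS}, and put $\beta(y)=\sum_nf_ny^n/(n+1)!$. Since $(y\beta)''=\hat f$, the function $\beta$ has the same continuation and growth as $\hat f$, and $f(k)=\int_0^\infty y\,\re^{-y}\beta(y/k)\,\rd y$. With $\mu_j$ the M\"obius function, the moment transform is
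\be
\widetilde f(x):=\sum_n\frac{f_n}{m_n}x^n=4\pi^2\sum_{j\ge1}\frac{\mu_j}{j^2}\,\beta\Big(\frac{2\pi x}{j}\Big).
\ee
The right side continues $\widetilde f$ along the positive axis. For large real $k$,
\be
\int_0^\infty\frac{x\,\rd x}{\re^{2\pi x}-1}\widetilde f\Big(\frac xk\Big)
=\sum_{j,l\ge1}\mu_j\int_0^\infty\rd y\,y\,\re^{-jly}\beta\Big(\frac yk\Big)=f(k).
\ee
Here the double sum converges absolutely because its terms are $O((jl)^{-2})$, and we used $\sum_{j|n}\mu_j=\delta_{n,1}$. Thus the two resummations agree.

\section{The Fermi gas at complex $N$}\label{sec:Fermi}

We write $\sigma=\sigma_1$ and $\sigma_3$ for the Pauli matrices, and
\be
L(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
S(x)=\begin{pmatrix}0&x\\-1/x&0\end{pmatrix}.
\ee
All the factorizations below follow from
\be
L(p)S(x)L(q)=\begin{pmatrix}xq&x\\pxq-1/x&px\end{pmatrix}.
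\label{eq:LSL}
\ee
Open curves are oriented from left to right, and the subscript $+$ denotes the boundary value on the left of the direction of travel. The \emph{upper} and \emph{lower strips} are $0<\pm\Im u<\pi$.

\subsection{The grand partition function}

Let $k$ be real and large. By the Cauchy determinant formula \cite{MP},
\be
\Xi(z,k):=\sum_{N\ge0}Z(N,k)z^N=\det(1+zK),\qquad K(u,u')=\frac{V(u')}{2\pi(1+\re^{u-u'})}.
\ee
This kernel differs from $V(u')/(4\pi\cosh\frac{u-u'}2)$ by a conjugation, which drops out of the Fredholm series.

Consider the following Riemann-Hilbert problem. Find a bounded $2\times2$ matrix $Y(u)$, holomorphic off $\R+\pi\ri\mathbb{Z}$ and with limits at the ends of each strip, such that
\be
Y(u+\pi\ri)=\sigma Y(u)\sigma,\qquad Y(+\infty)=1,\qquad Y_+=Y_-J\quad\text{on }\R .
\label{eq:RH}
\ee
When $\det J=1$, Liouville's theorem shows that $\det Y=1$ and that there is at most one solution.

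Take first $J=U(\ri zV)$. The Cauchy formula with kernel $\rd u'/(1-\re^{u-u'})$ shows that the first column of $Y$ obeys
\be
Y_{11}=1+zKY_{21},\qquad Y_{21}=zKY_{11}\qquad\text{on }\R .
\label{eq:system}
\ee
In the variable $X=\re^u$ this is the equation of an integrable operator on two half-lines, with Fredholm determinant $\det(1-z^2K^2)=\Xi(z)\Xi(-z)$. We use two facts from the theory of such operators \cite{IIKS,DIZ}. The problem \eqref{eq:RH} is solvable if and only if this determinant is nonzero. In that case the diagonal of the resolvent kernel is $-\frac{zV}{2\pi}(Y^{-1}Y')_{21}$ on $\R$, and the same on the second line by symmetry. A variation of $zV$ therefore gives
\be
\delta\log[\Xi(z)\Xi(-z)]=\frac1\pi\int_\R\rd u\;\delta(zV)\,(Y^{-1}Y')_{21}.
\label{eq:var}
\ee

Set $W=(Y^{-1}Y')_{11}$ and $T=\frac12\Tr(Y^{-1}Y')^2$. From \eqref{eq:RH},
\be
W_+-W_-=-\ri zV\,(Y^{-1}Y')_{21},\qquad T_+-T_-=\ri zV'\,(Y^{-1}Y')_{21},
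\ee
while $W(u-\pi\ri)=-W(u)$ and $T(u-\pi\ri)=T(u)$. Let $\cC$ be a curve from $-\infty$ to $+\infty$ inside the upper strip. We insert these relations in \eqref{eq:var}, use $k\partial_kV=uV'$, and move the two sides of $\R$ to $\cC$ and $\cC-\pi\ri$. The result is
\begin{align}
z\partial_z\log[\Xi(z)\Xi(-z)]&=I_1:=\frac{2\ri}{\pi}\int_\cC W\,\rd u,\label{eq:I1}\\
k\partial_k\log[\Xi(z)\Xi(-z)]&=I_2:=\int_\cC T\,\rd u .\label{eq:I2}
\end{align}

As in \cite{TW}, the ratio of the two determinants follows from a rank one identity. Let $\Pi$ have kernel $V(u')/2\pi$. Then $\Pi-K$ has kernel $V(u')/(2\pi(1+\re^{u'-u}))$, and hence the same Fredholm determinant as $K$. Thus
\be
\frac{\Xi(z)}{\Xi(-z)}=\frac{\det(1-zK+z\Pi)}{\det(1-zK)}=1+\frac{z}{2\pi}\int_\R \rd u\;V\,(1-zK)^{-1}1 .
\ee
By \eqref{eq:system} and the Cauchy formula, the right side is $(Y_{11}+Y_{12})(-\infty)$. For any integer $N$ we can write this as
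\be
(-1)^N\frac{\Xi(z)}{\Xi(-z)}=r:=\big(\re^{-\pi\ri N}Y_{11}+\re^{\pi\ri N}Y_{12}\big)(-\infty),
\label{eq:r}
\ee
with the limit taken in the upper strip.

\subsection{Continuing the rank}

Now let $N$ be complex and $\Re k>0$. Put
\be
E=\re^{ku/2},\qquad\omega=\re^{2\pi\ri N},\qquad b=\frac1{\ri z},\qquad c_\pm=E+\frac{\omega^{\pm1}}{E}.
\ee
From here on we take in \eqref{eq:RH} the jump
\be
J=L(bc_-)\,S(V/b)\,L(bc_+)=V\begin{pmatrix}c_+&\ri z\\-4b\sin^2\pi N&c_-\end{pmatrix}.
\label{eq:J}
\ee
It has unit determinant, and it equals $U(\ri zV)$ when $N$ is an integer. We \emph{define} $I_1$, $I_2$ and $r$ by the right sides of \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:r}. Their relation to $\Xi$ will be used only for real $k$ and integer $N$.

\section{Large $k$ analysis in a half-plane}\label{sec:large}

We set
\be
N=\la k+\nu,\qquad z=\exp(k\mu+\nu B+\ri\theta),\qquad -1\le\nu\le1,\quad\theta\in\R,
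\label{eq:par}
\ee
where the real constants $\mu$ and $B$ depend on $\la$ and are fixed below. We will show that
\be
r,\qquad \cN:=I_1-2N,\qquad I_2/k^2
\label{eq:three}
\ee
are holomorphic and Gevrey on $H$, uniformly in $\nu$ and $\theta$. Until the end of section~\ref{sec:error} we take $k\in H_+$.

\subsection{Planar data}

Define $a>0$ by
\be
\la=\frac1{2\pi^2}\int_\R\rd x\,\arcsinh\frac{\sinh a}{\cosh x}.
\label{eq:lambda}
\ee
The right side increases from $0$ to $\infty$ with $a$. (The usual modulus of \cite{DMP1} is $\kappa=4\sinh a$.) In the region $|\Im u|<\pi$, slit along $(-\infty,a]$, let
\be
v(u)=-\frac1{2\pi}\int_u^{+\infty}\arcsin\Big(\frac{\sinh a}{\sinh u'}\Big)\rd u',\qquad
w(u)=-c_0\int_u^{+\infty}\frac{\rd u'}{\sqrt{\sinh^2u'-\sinh^2a}}.
\ee
We use the principal arcsine, and the square root that behaves as $\sinh u'$ at infinity. Both integrands are holomorphic off the cuts $[-a,a]+\pi\ri\mathbb{Z}$, are odd, and change sign under $u'\to u'+\pi\ri$.

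Integrating along $\Im u=\pi/2$ gives $v(-\infty)=\pi\ri\la$ in the upper strip. We choose $c_0>0$ so that $w(-\infty)=\pi\ri$ there, and set
\be
\mu=\frac a2-2v(a),\qquad B=-2w(a)>0,\qquad G=kv+\nu w .
\ee
On $(-a,a)$ the two boundary values of the arcsine add up to $\pi\,{\rm sign}(u)$, and those of the square root add up to zero. Therefore
\be
\begin{aligned}
&G_++G_-=\tfrac12k|u|-k\mu-\nu B&&\text{on }(-a,a),\\
&G_+-G_-=2\pi\ri N&&\text{on }(-\infty,-a),\\
&G(u-\pi\ri)=-G(u),\qquad G(u)-G(-u)=\pi\ri N&&\text{in the upper strip}.
\end{aligned}
\label{eq:G}
\ee

The effective potential is
\be
\phi(u)=\frac u2-2v(u)-\mu,\qquad \phi'(u)=\frac1\pi\arccos\frac{\sinh a}{\sinh u}.
\ee
Near $a$ it behaves as a positive multiple of $(u-a)^{3/2}$. At either end of a strip, $\phi'\to1/2$ exponentially fast. Since $\Im\sinh u>0$ in the upper strip,
\be
0<\Re\phi'<1,\qquad \pm\Im\phi'>0\qquad\text{for }0<\pm\Im u<\pi .
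\label{eq:mono}
\ee
Integrating from $a$ along the real axis, we find
\be
\phi(x)>0\quad(x>a),\qquad \Re\phi_\pm(x)\le0,\quad\pm\Im\phi_\pm(x)<0\quad(x<a).
\label{eq:axis}
\ee
Finally, the last line of \eqref{eq:G} gives, in the upper strip,
\be
\phi(u)+\phi(\pi\ri-u)=-2\mu+2\ri\epsilon,\qquad \epsilon:=\pi\Big(\frac14-\la\Big).
\label{eq:action}
\ee
Our hypothesis on $\la$ enters only through $\epsilon>0$.

\subsection{Choosing the contours}

Let $Q=\{\Re\Phi<0,\ \Im\Phi>0\}$. An exponential $\re^{k\Phi}$ with $\Phi\in Q$ is small throughout $H_+$. We therefore look for contours on which all exponents lie in $Q$.

By \eqref{eq:axis} and \eqref{eq:action}, $\Im\phi\le0$ on the bottom edge of the upper strip and $\Im\phi\ge2\epsilon$ on its top edge. By \eqref{eq:mono}, $\Im\phi$ increases strictly in the vertical direction. Each level set of $\Im\phi$ with value in $(0,2\epsilon)$ is thus a graph over $\R$, and along it $\Re\phi$ increases from $-\infty$ to $\infty$. So $\phi$ maps this part of the strip conformally onto $\{0<\Im\phi<2\epsilon\}$.

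We take $\cC$ to be the level set $\Im\phi=\epsilon$. It is invariant under $u\to\pi\ri-u$. For small $\eta>0$ we define four more curves.
\begin{itemize}
\item $\gamma_1$ joins $a$ to $-\infty$ in the upper strip. It is the preimage under $\phi$ of the path that leaves $0$ at angle $3\pi/4$, reaches height $\epsilon/2$, and continues horizontally to the left.
\item $\gamma_2$ leaves $a$ at angle $-5\pi/6$, reaches $\Im u=-\eta$, and continues horizontally to $-\infty$.
\item $\gamma_3$ leaves $a$ at angle $-\pi/6$, reaches $\Im u=-\eta$, and continues horizontally to $+\infty$.
\item $\gamma_4$ leaves $0$ at angle $-\pi/4$, reaches $\Im u=-2\eta$, and continues horizontally to $+\infty$. It crosses $\gamma_2$ at $q=\eta(1-\ri)$.
\end{itemize}
Away from the initial points of these curves,
\be
\phi\in Q\ \text{ on }\gamma_1,\gamma_2,\qquad -\phi\in Q\ \text{ on }\gamma_3,\qquad -u,\ \phi-u\in Q\ \text{ on }\gamma_4 .
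\label{eq:Q}
\ee

On $\gamma_1$ this holds by construction. For the other curves, move vertically down from the real axis. By \eqref{eq:mono}, both $\Re\phi$ and $\Im\phi$ decrease, while the increment of $\phi-u$ lies in $Q$. For $x\ge0$ the starting value $\phi_-(x)-x$ lies in $\overline Q$, by \eqref{eq:mono} and \eqref{eq:axis}. This proves the claim on $\gamma_4$, and it gives $\Re\phi<0$ on $\gamma_2$ and $\Im\phi<0$ on $\gamma_3$. The two remaining inequalities hold in a fixed neighborhood of $a$ because $\phi\propto(u-a)^{3/2}$ at leading order. Outside that neighborhood they hold on the real axis with a uniform margin, so they persist for small $\eta$.

We use the eight curves $\pm\gamma_j$. For small $\eta$ they lie between $\cC-\pi\ri$ and $\cC$, at a positive distance from both. The curve $\gamma_1$ passes above $-\gamma_3$ and $-\gamma_4$, and it crosses $-\gamma_2$ once, near $a$. At each end of the strip, the curves have distinct horizontal asymptotes.

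\subsection{Deforming the problem}

Let $Y^\uparrow$ and $Y^\downarrow$ be the restrictions of $Y$ to the upper and lower strips, and let $\ell=\gamma_4\cup(-\gamma_4)$. The poles of $V$ are the points $(2m+1)\pi\ri/k$, and for $k\in H_+$ none lies between $\R$ and $\ell$. Hence $Y^\uparrow$ and $Y^\downarrow$ extend up to $\ell$, where $Y^\uparrow=Y^\downarrow J$.

We divide the region between $\ell$ and $\cC$ into three parts. The bounded part enclosed by $[0,a]$, $\gamma_2$ and $\gamma_4$ is $\Omega_1$. The part between $\gamma_3$ and $\gamma_4$ on the other side of $\gamma_2$ is $\Omega_2$. The rest is $\Omega_0$. The region between $\cC-\pi\ri$ and $\ell$ then consists of the sets $-\Omega_j$.

In $\Omega_0$, let $\chi_1=1$ on the side of $\gamma_1$ that borders $(0,a)$, and $\chi_1=0$ on the other side. Define $\chi_2$ in the same way from $-\gamma_2$. Let $\chi_3$ be the indicator function of $\Im u>0$. We define $\widetilde Y$ by
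\be
\widetilde Y\re^{G\sigma_3}=
\begin{cases}
Y^\uparrow L(-b\chi_1E-b\chi_2\,\omega E^{-1})&\text{in }\Omega_0,\\
Y^\uparrow L(-bc_+)\,S(b^{-1}E^{-1})^{-1}&\text{in }\Omega_1,\\
Y^\uparrow L(-b\omega E^{-1})\,U(-b^{-1}E^{-1})&\text{in }\Omega_2,\\
Y^\downarrow L\big(b\chi_2(-u)E+b\chi_1(-u)\,\omega^{-1}E^{-1}\big)\,\omega^{\chi_3\sigma_3}&\text{in }-\Omega_0,\\
Y^\downarrow L(bc_-)\,S(E/b)&\text{in }-\Omega_1,\\
Y^\downarrow L(bc_-)\,S(E/b)\,L(b\omega E^{-1})&\text{in }-\Omega_2,
\end{cases}
\label{eq:tildeY}
\ee
and extend it by $\widetilde Y(u+\pi\ri)=\sigma\widetilde Y(u)\sigma$. The multiplier in the last line equals $L(bE)\,\omega^{\sigma_3}U(E/b\omega)$. For fixed $k$, each multiplier is bounded in its region, and it tends to $1$ if the region reaches $+\infty$. The problems for $Y$ and $\widetilde Y$ are therefore equivalent.

To list the new jumps, put
\be
\tau(u)=bE\,\re^{-2G}=-\ri\,\frac{\re^{k\phi(u)}}{d(u)^2},\qquad d=\exp\Big[\frac{\ri\theta}2+\nu\Big(w+\frac B2\Big)\Big],
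\ee
and $\tilde\tau(u)=\tau(-u)$. By \eqref{eq:G}, $\tilde\tau=b\,\omega^{\pm1}E^{-1}\re^{-2G}$ in the upper and lower strip respectively. Using \eqref{eq:LSL}, \eqref{eq:J} and \eqref{eq:G}, one finds for $\widetilde Y_-^{-1}\widetilde Y_+$ the value $S(\ri\re^{\ri\theta})$ on $(-a,a)$, and the following values on the curves:
\be
\begin{array}{l|c|c}
\text{curve }\gamma&\text{jump on }\gamma&\text{jump on }-\gamma\\ \hline
\gamma_1,\ \gamma_2&L(\tau)&L(\tilde\tau)\\
\gamma_3&U(1/\tau)&U(1/\tilde\tau)\\
\gamma_4\text{ between }0\text{ and }q&(1+\re^{-ku})^{-\sigma_3}&(1+\re^{ku})^{\sigma_3}\\
\gamma_4\text{ beyond }q&L(\tau)(1+\re^{-ku})^{-\sigma_3}L(-\tau)&L(-\tilde\tau)(1+\re^{ku})^{\sigma_3}L(\tilde\tau)
\end{array}
\label{eq:jumps}
\ee
There is no jump on $(a,\infty)$. There is none on $(-\infty,-a)$ either, because the factor $\omega^{\chi_3\sigma_3}$ cancels the jump of $G$.

Remove fixed discs, of radius much smaller than $\eta$, around $0$, $\pm a$ and their translates by $\pi\ri\mathbb{Z}$. The functions $d^{\pm1}$ are bounded, and the off-diagonal entry of the jump on $\gamma_4$ is $O(|\re^{k(\phi-u)}|)$. So every jump in \eqref{eq:jumps} differs from $1$ by terms of size $|\re^{k\Phi}|$, where $\Phi$ is one of the exponents in \eqref{eq:Q} or its mirror image. At the infinite ends, $\Re\Phi$ decreases linearly and $\Im\Phi$ has a positive limit. Outside the discs we thus have $\Re\Phi\le-c(1+|u|)$ and $\Im\Phi\ge c$ for some $c>0$. For large $k_0$ it follows that
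\be
\big|\widetilde Y_-^{-1}\widetilde Y_+-1\big|\le C\,\re^{-c|k|}\,\re^{-3|u|}
\qquad\text{on }\pm\gamma_j\text{ outside the discs},\quad k\in H_+ .
\label{eq:small}
\ee

\subsection{The outer parametrix}\label{sec:outer}

We first solve the problem in which only the jumps on the cuts are kept. Let
\be
\vt(x)=\sum_{n\in\mathbb{Z}}\re^{nx-Bn^2/2},\qquad \vt(x\pm B)=\re^{B/2\pm x}\vt(x).
\ee
This function is even and $2\pi\ri$-periodic, and it is positive for imaginary $x$. Its zeros are simple and lie at $\pi\ri+B/2$ modulo $2\pi\ri$ and $B$. Define
\be
f_\theta(u)=\re^{a/2}\left(\frac{\sinh(u-a)}{\sinh(u+a)}\right)^{1/4}
\frac{\vt(\pi\ri)\,\vt(\pi\ri+\ri\theta+w)}{\vt(\pi\ri+\ri\theta)\,\vt(\pi\ri+w)} .
\ee
It is single-valued on the $X$-sphere minus the two cuts, and $f_\theta(+\infty)=1$.

The harmonic function $\Re w$ equals $-B/2$ on one cut and $B/2$ on the other, so $|\Re w|<B/2$ elsewhere. Along $[-a,a]$, $\Im w_\pm$ moves monotonically from $0$ at $a$ to $\pm\pi$ at $-a$. Hence $\vt(\pi\ri+w)$ vanishes only at $u\in a+\pi\ri\mathbb{Z}$, like a square root. Consequently $f_\theta$ has no poles, and it has at most fourth-root singularities at the branch points. From $w_++w_-=-B$ we get
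\be
(f_\theta)_+=\ri\,\re^{-\ri\theta}(f_{-\theta})_-\quad\text{on }(-a,a),\qquad f_\theta(u+\pi\ri)=f_{-\theta}(u).
\ee
The matrix
\be
M(u;\theta)=\frac12\begin{pmatrix}f_\theta+f_{\theta+\pi}&f_{-\theta}-f_{\pi-\theta}\\f_\theta-f_{\theta+\pi}&f_{-\theta}+f_{\pi-\theta}\end{pmatrix}
\ee
therefore has the jump $S(\ri\re^{\ri\theta})$ on $(-a,a)$, tends to $1$ at $+\infty$, and obeys
\be
M(u+\pi\ri;\theta)=M(u;-\theta)=\sigma M(u;\theta)\sigma .
\label{eq:Msym}
\ee
Liouville's theorem gives $\det M=1$.

The leading terms of $r$ and $\cN$ will be the following two quantities, where $x=\ri\theta$:
\begin{align}
r_0&:=(M_{11}+M_{12})(-\infty)=\re^a\,\frac{\vt(\pi\ri)}{\vt(0)}\,\frac{\vt(x)}{\vt(x+\pi\ri)},\label{eq:r0}\\
\cN_0&:=\frac{2\ri}\pi\int_\cC(M^{-1}M')_{11}\,\rd u=\partial_x\log\big[\vt(x)\vt(x+\pi\ri)\big].\label{eq:N0}
\end{align}
The first follows from $w(-\infty)=\pi\ri$. To prove the second, note that
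\be
(M^{-1}M')_{11}=\tfrac12\big(f_{-\theta}f'_{\theta+\pi}+f_{\pi-\theta}f'_\theta\big).
\ee
Both sides of \eqref{eq:N0} are thus meromorphic and $\pi\ri$-periodic in $x$, with at most simple poles at the zeros of $\vt(x)\vt(x+\pi\ri)$. Under $x\to x+B$ we have $M\to M\re^{w\sigma_3}$, so both sides increase by $2$. Their difference is an elliptic function with at most one simple pole per period, hence a constant. Both sides are odd in $x$, the left side by \eqref{eq:Msym}, so the constant is zero.

\subsection{Local parametrices}

In each disc we need a bounded matrix $M_{\rm loc}$ of unit determinant that has exactly the jumps of $\widetilde Y$.

Near $a$, the matrix $\widetilde Yd^{\sigma_3}$ has the jumps $L(-\ri\re^{k\phi})$, $U(\ri\re^{-k\phi})$ and $\ri\sigma$. Up to a constant diagonal conjugation, this is the Airy model problem of \cite[section 7]{DKMVZ}. Its solution has the form
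\be
M_{\rm loc}=M\,d^{\sigma_3}\cA(k\phi)\,d^{-\sigma_3},\qquad \cA(y)\sim1+\sum_{n\ge1}\cA_ny^{-n},
\label{eq:Airy}
\ee
with constant matrices $\cA_n$. Compatibility with the jump $\ri\sigma$, across which $\phi$ changes sign, means that the series obeys $\cA(-y)=\sigma\cA(y)\sigma$.

We must check \eqref{eq:Airy} for complex $k$. In each of the three sectors between $\gamma_1,\gamma_2,\gamma_3$, the parametrix is built from the two solutions of the Airy equation in $(3k\phi/4)^{2/3}$ that decay along the bounding curves. Their expansions hold across the sector, with Gevrey remainder bounds \cite[\S9.7]{DLMF}, as long as $\arg(k\phi)$ on those curves stays within a fixed angle less than $\pi/2$ of the direction of steepest decay. On our curves the deviation is $\arg k-\pi/4$, up to an error that is small with the radius of the disc. Hence $M_{\rm loc}M^{-1}$ is Gevrey on $H_+$, uniformly on the circle, with leading term $1$. Near $-a$ the same construction applies with $\phi(-u)$, $d(-u)$ and $\sigma_3\cA\sigma_3$.

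Near $0$, put $y=ku/2\pi\ri$ and
\be
\widehat\Gamma(y)=\frac{\Gamma(\frac12+y)}{\sqrt{2\pi}\,y^y\,\re^{-y}},\qquad
\Delta=\begin{cases}1/\widehat\Gamma(y)&\text{above }\ell,\\ \widehat\Gamma(-y)&\text{below }\ell.\end{cases}
\ee
The reflection formula for the gamma function gives $\Delta_+/\Delta_-=1+\re^{\mp ku}$ on $\pm\gamma_4$. It follows that
\be
M_{\rm loc}=M\Delta^{\pm\sigma_3}\qquad\text{for }\pm\Im u>0
\label{eq:Gamma}
\ee
has the required jumps, on $\ell$ and on the real axis. The argument of $\widehat\Gamma$ always has phase in $[-\frac{3\pi}4,\frac{3\pi}4]$. So $\Delta^{\pm1}$ are bounded, and on the circle $\Delta$ is Gevrey with leading term $1$, by Stirling's formula with remainder \cite[\S5.11]{DLMF}. The series of $\log\Delta$ is odd in $k$.

The parametrices in the remaining discs are obtained from the symmetry under $u\to u+\pi\ri$.

\subsection{Estimating the remainder}\label{sec:error}

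Let $R=\widetilde YM^{-1}$ outside the discs and $R=\widetilde YM_{\rm loc}^{-1}$ inside. In the $X$-plane, $R$ has a jump $J_R$ on a finite union $\Sigma$ of smooth arcs. These arcs do not depend on $k$, and they meet with distinct tangents, also at $X=0$ and $\infty$. Give functions on $\Sigma$ the norm $\sup\max(|X|^3,|X|^{-3})\,|\cdot|$. By \eqref{eq:small}, \eqref{eq:Airy} and \eqref{eq:Gamma}, $J_R-1$ is Gevrey on $H_+$ in this norm, with leading term zero.

Let $C_-$ be the Cauchy boundary operator, which is bounded on $L^2(\Sigma)$. For large $k_0$ the equation $R_-=1+C_-[R_-(J_R-1)]$ is solved by its Neumann series, and
\be
R(X)=1+\frac1{2\pi\ri}\int_\Sigma\frac{R_-(X')\,(J_R(X')-1)}{X'-X}\,\rd X'
\ee
solves the problem for $R$ \cite[section 7]{DKMVZ}. Undoing \eqref{eq:tildeY} gives the solution $Y$ of \eqref{eq:RH}. By section~\ref{sec:NS}, $R_--1$ is Gevrey with values in $L^2(\Sigma)$.

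For $X$ on the image of $\cC$ and $X'\in\Sigma$ we have $|X-X'|\ge c\,(|X|+|X'|)$. Therefore $R-1$ and $\re^{|u|}\partial_uR$ are Gevrey uniformly on $\cC$, with leading terms zero, and $R$ has the same limit at $-\infty$ along $\cC$ and $\cC-\pi\ri$. On $\cC$ we have $Y=\cM\re^{G\sigma_3}$ with $\cM=RM$. Since $G(-\infty)=\pi\ri N$,
\be
\begin{gathered}
r=(\cM_{11}+\cM_{12})(-\infty),\qquad
\cN=\frac{2\ri}\pi\int_\cC(\cM^{-1}\cM')_{11}\,\rd u,\\
I_2=\frac12\int_\cC\Tr\big(G'\sigma_3+\cM^{-1}\cM'\big)^2\rd u .
\end{gathered}
\label{eq:obs}
\ee
The derivatives $v'$, $w'$ and $M'$ are $O(\re^{-|u|})$ on $\cC$. The three functions \eqref{eq:three} are thus Gevrey on $H_+$, and $r$ and $\cN$ have the leading terms \eqref{eq:r0} and \eqref{eq:N0}. They are holomorphic inside $H_+$ and continuous up to the real axis.

It remains to reach $\Im k<0$. For real $k$, the matrix $\overline J^{\,-1}$ is the jump \eqref{eq:J} with $\theta$ replaced by $-\theta$. Uniqueness then gives $Y(u;-\theta)=\overline{Y(\bar u;\theta)}$. The integrals $I_1$ and $I_2$ do not depend on the choice of curve within the strip. So each function $f$ in \eqref{eq:three} satisfies $f(k,\nu,-\theta)=\overline{f(k,\nu,\theta)}$ for real $k$, and its coefficients satisfy the same relation. By Schwarz reflection, $f$ extends to a holomorphic Gevrey function on all of $H$, as claimed.

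All estimates are uniform in $\nu$ and $\theta$. They are also locally uniform in $\la\in(0,1/4)$, because the contours and parametrices depend smoothly on $a$.

We record one symmetry of the series. Under the formal substitution
\be
(k,\nu,\theta)\to(-k,-\nu,-\theta)
\label{eq:parity}
\ee
we have $M\to\sigma M\sigma$, $\cA\to\sigma\cA\sigma$, $d\to1/d$ and $\Delta\to1/\Delta$. The series of $J_R$, and hence that of $\cM$, is therefore conjugated by $\sigma$, while $G\to-G$. Also $\cM(-\infty)$ commutes with $\sigma$, by the symmetry under $u\to u+\pi\ri$. By \eqref{eq:obs}, the series of $r$ and $I_2$ are invariant under \eqref{eq:parity}, and that of $\cN$ changes sign.

\section{Resumming the ABJM free energy}\label{sec:resum}

\subsection{Back to fixed $N$}

Define $P(\theta)=P(k,\nu,\theta)$, for $|\theta|\le\pi$, by
\be
P(\theta)^2=\frac{r(k,\nu,\theta)}{r(k,\nu,0)}\exp\Big(\ri\int_0^\theta\cN(k,\nu,\theta')\,\rd\theta'\Big).
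\ee
By \eqref{eq:r0} and \eqref{eq:N0}, the leading term of the right side is $\vt(\ri\theta)^2/\vt(0)^2$. We take the square root with leading term $\vt(\ri\theta)/\vt(0)>0$. The Fourier coefficients
\be
p_n(k,\nu)=\frac1{2\pi}\int_{-\pi}^\pi P(\theta)\,\re^{-\ri n\theta}\rd\theta=\frac{\re^{-Bn^2/2}}{\vt(0)}+O(1/k)
\ee
are holomorphic and Gevrey on $H$. For $n=0,\pm1$, so are their logarithms.

Suppose now that $k$ is real and that $N=\la k+\nu$ is an integer. Write $z_*=\re^{k\mu+\nu B}$. Since $\Xi(z)^2$ is the product of $\Xi(z)\Xi(-z)$ and $\Xi(z)/\Xi(-z)$, equations \eqref{eq:I1} and \eqref{eq:r} show that
\be
P(\theta)=\re^{-\ri N\theta}\,\frac{\Xi(z_*\re^{\ri\theta},k)}{\Xi(z_*,k)} .
\ee
The sign is fixed by continuity from $\theta=0$. Taking Fourier coefficients gives the exact formula
\be
Z(N+n,k)=z_*^{-N-n}\,\Xi(z_*,k)\,p_n(k,\nu).
\label{eq:Zp}
\ee

\subsection{A difference equation at fixed $\la$}

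We eliminate $\Xi$ from \eqref{eq:Zp} by comparing neighboring ranks. Let $N$ be a large integer and $k=N/\la$. Follow the path
\be
k_t=k+\frac t\la,\qquad\nu=-t,\qquad\theta=0,\qquad -1\le t\le1 .
\ee
Along it $\la k_t+\nu=N$ is a fixed integer, so \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:r} all apply. Also $\rd\log z_*/\rd t=s$, where $s=\mu/\la-B$. Hence
\be
2\frac{\rd}{\rd t}\log\Xi(z_*,k_t)=\frac{I_2}{\la k_t}+s\,(2N+\cN)+\frac{\rd}{\rd t}\log r .
\ee
We integrate this from $t=0$ to $t=\pm1$, and use \eqref{eq:Zp} with $n=0$ at the start and $n=\pm1$ at the end. The result is
\be
F\Big(N\pm1,\frac{N\pm1}\la\Big)-F\Big(N,\frac N\la\Big)=h_\pm\Big(\frac N\la\Big),
\label{eq:diff}
\ee
where, suppressing the argument $\theta=0$,
\be
\begin{aligned}
h_\pm(k)={}&\mp k\mu-s+\frac12\int_0^{\pm1}\rd t\left[\frac{I_2(k_t,-t)}{\la k_t}+s\,\cN(k_t,-t)\right]\\
&+\frac12\log\frac{r(k_{\pm1},\mp1)}{r(k,0)}+\log\frac{p_{\pm1}(k_{\pm1},\mp1)}{p_0(k,0)} .
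\end{aligned}
\label{eq:h}
\ee
The right side of \eqref{eq:h} is defined for all $k\in H$, and $h_\pm(k)/k$ is holomorphic and Gevrey there.

\subsection{Borel summability and exactness}

Let $\nabla f(k)=f(k+1/\la)-f(k)$. Choose constants $a_2$, $a_1$ and $a_{\log}$ so that
\be
\psi:=h_+-\nabla\big(a_2k^2+a_1k+a_{\log}\log k\big)=O(k^{-2}).
\ee
The function $\psi$ is holomorphic and Gevrey on $H$. By the Nevanlinna-Sokal theorem it is the Laplace transform of $\hat\psi$, and $\hat\psi(0)=0$. Therefore
\be
\widehat F(\zeta):=\frac{\hat\psi(\zeta)}{\re^{-\zeta/\la}-1}
\ee
is holomorphic, with at most exponential growth, in a neighborhood of fixed width of $\R_{\ge0}$. For any constant $a_0$, the function
\be
\mathcal{F}(k)=a_2k^2+a_1k+a_{\log}\log k+a_0+\int_0^\infty\rd\zeta\,\re^{-k\zeta}\widehat F(\zeta)
\label{eq:calF}
\ee
satisfies $\nabla\mathcal F=h_+$. By \eqref{eq:diff}, the difference $F(N,N/\la)-\mathcal F(N/\la)$ does not depend on $N$ once $N\ge N_0$. We choose $a_0$ so that it vanishes. Then $F$ has the asymptotic expansion of \eqref{eq:calF}, and it equals the Borel sum of that expansion. The bound $N_0$ is determined by $k_0$, so it is locally uniform in $\la$.

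It remains to see that only even powers of $k$ occur. The symmetry \eqref{eq:parity} gives $p_n(-k,-\nu)=p_{-n}(k,\nu)$ as formal series. Substituting this and the parities of $r$, $\cN$ and $I_2$ in \eqref{eq:h}, we find the formal identity
\be
h_+(-k)=h_-(k).
\ee
By \eqref{eq:diff}, the series of $h_\pm(k)$ is that of $\mathcal F(k\pm1/\la)-\mathcal F(k)$. The odd part of the series of $\mathcal F-a_{\log}\log k$ is thus invariant under $k\to k-1/\la$. A Laurent series in $1/k$ with this invariance is constant, so the odd part vanishes. Hence $a_1=0$ and $\widehat F$ is odd, and \eqref{eq:calF} takes the form \eqref{eq:main}. This proves the theorem.

The $F_g(\la)$ here are by definition the coefficients in the expansion of the matrix integral, constant map terms included. We have not used their computation from the holomorphic anomaly equation \cite{DMP1}.

\subsection{Comments on $\la\ge1/4$}

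This subsection is interpretation and is not part of the proof. By \eqref{eq:action}, the exponentials carried by $\gamma_1$ and by its image $\pi\ri-\gamma_1$ have the constant product $\re^{-kA}$, where
\be
A=2\mu+2\pi\ri\Big(\la-\frac14\Big).
\ee
Equation \eqref{eq:Zp} identifies $4\pi^2\mu$ with $\partial_\la F_0$. With this identification, $k\bar A=A_c/g_s$, where $A_c$ is the conifold instanton action of \cite{DMP2}. As $\la\to1/4$ the two contours are pinched together, and $A$ reaches the positive real axis.

This suggests that the corrections found in \cite{GMZ,HO} are switched on by a Stokes jump at $\la=1/4$. It fits the mismatch displayed in \cite{HO} at $k=17/5$, where $\la>1/4$ for every rank $N\ge1$. A Stokes jump in the 't Hooft coupling also appeared in the numerical comparison of Borel sums with the spectral traces of local $\mathbb{P}^2$ \cite{CMS}.

\section{Conclusions}\label{sec:concl}

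We have proved that the genus expansion of the ABJM free energy is Borel summable for $0<\la<1/4$, and that its Borel sum is exact at all sufficiently large $N$. The behavior found by Hatsuda and Okuyama in pure Chern-Simons theory therefore persists in a theory with matter and with a spectral curve of genus one. After continuation in $k$, the resummed series also determines the free energy in the M-theory regime, including its worldsheet and membrane instantons.

Several questions remain. Our argument does not give a numerical value of $N_0$, and one would like to know whether \eqref{eq:main} holds down to $N=1$. It would be useful to compute the jump at $\la=1/4$ from the Riemann-Hilbert problem, which should show that the range is optimal and fix the weights of the complex instantons beyond it. Finally, analogues of the jump matrix \eqref{eq:J} may exist for other Fermi gases and quantized mirror curves.

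\begin{thebibliography}{99}
\small
\bibitem{HO} Y.~Hatsuda and K.~Okuyama, \emph{Resummations and non-perturbative corrections}, arXiv:1505.07460.
\bibitem{HMMO} Y.~Hatsuda, M.~Mari\~no, S.~Moriyama and K.~Okuyama, \emph{Non-perturbative effects and the refined topological string}, arXiv:1306.1734.
\bibitem{ASTT} M.~Alim, A.~Saha, J.~Teschner and I.~Tulli, \emph{Mathematical structures of non-perturbative topological string theory: from GW to DT invariants}, arXiv:2109.06878.
\bibitem{KM} D.~Krefl and R.~Mkrtchyan, \emph{Exact Chern-Simons / topological string duality}, arXiv:1506.03907.
\bibitem{Alim} M.~Alim, \emph{Non-perturbative topological strings from resurgence}, arXiv:2406.17852.
\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~Jafferis and J.~Maldacena, \emph{$\mathcal N=6$ superconformal Chern-Simons-matter theories, M2-branes and their gravity duals}, arXiv:0806.1218.
\bibitem{KWY} A.~Kapustin, B.~Willett and I.~Yaakov, \emph{Exact results for Wilson loops in superconformal Chern-Simons theories with matter}, arXiv:0909.4559; \emph{Nonperturbative tests of three-dimensional dualities}, arXiv:1003.5694.
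\bibitem{MP} M.~Mari\~no and P.~Putrov, \emph{ABJM theory as a Fermi gas}, arXiv:1110.4066.
\bibitem{DMP1} N.~Drukker, M.~Mari\~no and P.~Putrov, \emph{From weak to strong coupling in ABJM theory}, arXiv:1007.3837.
\bibitem{DMP2} N.~Drukker, M.~Mari\~no and P.~Putrov, \emph{Nonperturbative aspects of ABJM theory}, arXiv:1103.4844.
\bibitem{GMZ} A.~Grassi, M.~Mari\~no and S.~Zakany, \emph{Resumming the string perturbation series}, arXiv:1405.4214.
\bibitem{MS} M.~Mari\~no and M.~Schwick, \emph{Large $N$ instantons, BPS states, and the replica limit}, arXiv:2403.14462.
\bibitem{DK} S.~Douaud and A.-K.~Kashani-Poor, \emph{The non-perturbative topological string: from resurgence to wall-crossing of DT invariants}, arXiv:2604.19731.
\bibitem{Gu} J.~Gu, \emph{BPS invariants from resurgent topological string}, arXiv:2611.15480.
\bibitem{Russo} J.~G.~Russo, \emph{A note on perturbation series in supersymmetric gauge theories}, arXiv:1203.5061.
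\bibitem{Honda} M.~Honda, \emph{How to resum perturbative series in 3d $\mathcal N=2$ Chern-Simons matter theories}, arXiv:1604.08653.
\bibitem{DZ} P.~Deift and X.~Zhou, \emph{A steepest descent method for oscillatory Riemann-Hilbert problems}, Ann.\ Math.\ \textbf{137} (1993) 295.
\bibitem{DKMVZ} P.~Deift, T.~Kriecherbauer, K.~McLaughlin, S.~Venakides and X.~Zhou, \emph{Strong asymptotics of orthogonal polynomials with respect to exponential weights}, Comm.\ Pure Appl.\ Math.\ \textbf{52} (1999) 1491.
\bibitem{Sokal} A.~D.~Sokal, \emph{An improvement of Watson's theorem on Borel summability}, J.\ Math.\ Phys.\ \textbf{21} (1980) 261.
\bibitem{IIKS} A.~Its, A.~Izergin, V.~Korepin and N.~Slavnov, \emph{Differential equations for quantum correlation functions}, Int.\ J.\ Mod.\ Phys.\ B \textbf{4} (1990) 1003.
\bibitem{DIZ} P.~Deift, A.~Its and X.~Zhou, \emph{A Riemann-Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics}, Ann.\ Math.\ \textbf{146} (1997) 149.
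\bibitem{TW} C.~Tracy and H.~Widom, \emph{Fredholm determinants and the mKdV/sinh-Gordon hierarchies}, Comm.\ Math.\ Phys.\ \textbf{179} (1996) 1.
\bibitem{DLMF} F.~W.~J.~Olver et al.\ (eds.), \emph{NIST Digital Library of Mathematical Functions}.
\bibitem{CMS} R.~Couso-Santamar\'ia, M.~Mari\~no and R.~Schiappa, \emph{Resurgence matches quantization}, arXiv:1610.06782.
\end{thebibliography}

\end{document}
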